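\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{H\"older Regularity of Elliptic and Parabolic Equations with Nonnegative Potentials: a Characterization and Sharp Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all potentials $V\ge0$ for which weak solutions of
\[
\partial_i(a_{ij}(x)\partial_ju)-V(x)u=0,\qquad
\partial_i(a_{ij}(x,t)\partial_ju)-V(x)u-\partial_tu=0,
\]
with measurable coefficients $\lambda I\le(a_{ij})\le\Lambda I$, satisfy the scale-invariant H\"older estimate of De Giorgi, Nash and Moser. The condition does not involve the coefficients, and it holds for $V=A|x|^{-2-\beta}$ with any $A>0$, $\beta\ge0$. For $\beta=0$ we find the optimal order of vanishing at the origin in dimension $d\geq3$. It is the positive root of $\kappa(\kappa+d-2)=A/\Lambda$ for time-independent coefficients. For time-dependent coefficients the best order valid for all $\lambda$ is the positive root of $\kappa(\kappa+d)=A/\Lambda$. For $\beta>0$ we find the optimal exponential rate.

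Z. Li and Q. S. Zhang \cite{LZ} treated measurable coefficients when $\beta=0$, with an unspecified exponent.
\end{abstract}

\section{Introduction}

This paper concerns the regularity of weak solutions of the elliptic equation
\begin{equation}\label{ell}
\partial_i(a_{ij}(x)\partial_ju)-V(x)u=0
\end{equation}
and of the parabolic equation
\begin{equation}\label{par}
\partial_i(a_{ij}(x,t)\partial_ju)-V(x)u-\partial_tu=0,
\end{equation}
where $x$ lies in an open set $\Omega\subset\mathbb R^d$, $d\ge3$. The matrix $a=(a_{ij})$ is symmetric and measurable, and
\begin{equation}\label{unif}
\lambda I\le a\le\Lambda I,\qquad 0<\lambda\le\Lambda<\infty .
\end{equation}
The potential $V:\Omega\to[0,\infty]$ is measurable. We assume no integrability and put $0\cdot\infty=0$. For $z=(x,t)$ let $Q_r(z)=B(x,r)\times(t-r^2,t)$, and write $B_r=B(0,r)$, $Q_r=Q_r(0,0)$.

A weak solution of \eqref{par} in a cylinder $Q=D\times I$ is a function $u\in L^2(I;H^1(D))$ with $\iint_QVu^2<\infty$ such that
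\begin{equation}\label{weak}
\iint_Q\big(-u\,\partial_t\varphi+a\nabla u\cdot\nabla\varphi+Vu\varphi\big)\,dx\,dt=0
\end{equation}
for all compactly supported $\varphi\in H^1(Q)$ with $\iint_QV\varphi^2<\infty$. Weak solutions of \eqref{ell} are the time-independent ones. For $V=A|x|^{-2-\beta}$ this includes the solutions considered in \cite{LZ}; see Section \ref{point}.

The theory of De Giorgi, Nash and Moser \cite{DG,Nash,Moser} gives H\"older continuity when $V\in L^p$, $p>d/2$. It does not apply to $A|x|^{-2-\beta}$ with $\beta\geq 0$. Nor does it apply to the inverse square of the distance to an axis, which occurs in the axially symmetric Navier--Stokes equations.

Li and Zhang \cite{LZ} proved that solutions of \eqref{ell} and \eqref{par} with $V=A|x|^{-2}$ are H\"older continuous with some exponent depending on $d,\lambda,\Lambda,A$. For $\beta>0$ they treated the elliptic equation with $a=I$. When $a=I$, precise heat kernel bounds are due to Milman and Semenov \cite{MS} for $\beta=0$ and to Cho, Kim and Song \cite{CKS} for $\beta>0$. Both works use explicit radial solutions.

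For general potentials there are two earlier lines of work. The first gives sufficient conditions for H\"older estimates, of reverse H\"older or scale-invariant Kato type. It starts with Shen \cite{Shen1,Shen2} and rests on the Fefferman--Phong inequality \cite{Fef}; see \cite{MP,LLW} for rough coefficients. There $V$ is locally integrable and doubling. The second is the Wiener criterion of Dal Maso and Mosco \cite{DM} for elliptic equations with arbitrary nonnegative potentials. It identifies the points at which all solutions vanish continuously, and it bounds their decay there. To our knowledge, a necessary and sufficient condition for the H\"older estimate has not been given before. Here it is.

\begin{definition}
The potential $V$ satisfies condition \textup{(D)} in $\Omega$ if there are $\varepsilon,\gamma,K>0$ such that every ball $B(x,R)\subset\Omega$ has at least one of the following two properties:
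\begin{gather}
\frac{\varepsilon}{R^2}\int_{B(x,R)}\phi^2\le\int_{B(x,R)}\big(|\nabla\phi|^2+V\phi^2\big)\quad\text{for all }\phi\in H^1(B(x,R)),\tag{D1}\label{D1}\\
\int_{B(x,r)}V\le Kr^{d-2}(r/R)^\gamma\quad\text{for all }0<r\le R/2.\tag{D2}\label{D2}
\end{gather}
\end{definition}

We say that an equation satisfies the \emph{H\"older estimate} with constants $C,\alpha>0$ if
\begin{equation}\label{H}
\osc_{Q_r(z)}u\le C\Big(\frac rR\Big)^\alpha\Big(\fint_{Q_R(z)}u^2\Big)^{1/2},\qquad 0<r\le R/2,
\end{equation}
whenever $z=(x,t)$, $B(x,R)\subset\Omega$, and $u$ is a weak solution in $Q_R(z)$. For \eqref{ell} the cylinders become balls.

\begin{theorem}\label{T1}
For a measurable $V:\Omega\to[0,\infty]$ the following are equivalent.

\textup{(I)} $V$ satisfies \textup{(D)}.

\textup{(II)} For all $0<\lambda\le\Lambda$ there are $C,\alpha>0$ such that \eqref{par} satisfies the H\"older estimate for every matrix $a(x,t)$ obeying \eqref{unif}.

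\textup{(III)} Equation \eqref{ell} satisfies the H\"older estimate for one uniformly elliptic matrix $a(x)$.

In \textup{(II)}, $C$ and $\alpha$ depend only on $d,\lambda,\Lambda,\varepsilon,\gamma,K$.
\end{theorem}

Thus the estimate for $\Delta u=Vu$ alone implies the estimate for all parabolic equations with measurable coefficients and the same potential. Condition (D) holds whenever $V^{-1/2}$ is Lipschitz. In a bounded domain this covers $A\dist(x,S)^{-2-\beta}$ for every nonempty closed set $S$ and every $\beta\ge0$. It also holds for reverse H\"older and Morrey potentials, and for finite sums of all these. It fails for $|x|^{-2}/\log(e/|x|)$. See Section \ref{examples}.

Our second result gives the exponents. For $A>0$ and $n>0$ put
\begin{equation}\label{kappa}
\kappa_n=\frac{-n+\sqrt{n^2+4A/\Lambda}}2,\qquad\text{so that}\qquad\kappa_n(\kappa_n+n)=\frac A\Lambda .
\end{equation}
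Given the matrix $a$, fix $\alpha_0\in(0,1]$ and $C_0$ such that bounded solutions $h$ of the equation \emph{without potential}, in any $Q_R(z)\subset Q_1$, satisfy
\begin{equation}\label{alpha0}
\osc_{Q_r(z)}h\le C_0(r/R)^{\alpha_0}\sup_{Q_R(z)}|h|,\qquad0<r\le R.
\end{equation}
Such constants, depending only on $d,\lambda,\Lambda$, always exist. When we consider \eqref{ell}, we require \eqref{alpha0} only for time-independent $h$.

\begin{theorem}\label{T2}
Let $u$ be a weak solution of \eqref{par} in $Q_1$, or of \eqref{ell} in $B_1$, with $\|u\|_{L^2(Q_1)}\le1$.

\textup{(I)} Let $V=A\ell(x)^{-2}$, where $\ell\ge0$ is $1$-Lipschitz, for instance $\ell(x)=|x|$. Put $\kappa=\kappa_{d-2}$ if $a$ is independent of $t$, and $\kappa=\kappa_d$ otherwise. Then
\begin{equation}\label{decay1}
|u(x,t)|\le C\ell(x)^\kappa\quad\text{in }Q_{1/2},
\end{equation}
and $\|u\|_{C^{\alpha;\alpha/2}(Q_{1/4})}\le C$ with $\alpha=\min\{\alpha_0,\kappa\}$.

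\textup{(II)} Let $V=A|x|^{-2-\beta}$ with $\beta>0$. Then
\begin{equation}\label{decay2}
|u(x,t)|\le C|x|^{-d(2+\beta)/4}\exp\Big(-\frac2\beta\sqrt{\frac A\Lambda}\,|x|^{-\beta/2}\Big)\quad\text{in }Q_{1/2},
\end{equation}
and $\|u\|_{C^{\alpha_0;\alpha_0/2}(Q_{1/4})}\le C$.

The constants depend only on $d,\lambda,\Lambda,A,\beta,\alpha_0,C_0$.
\end{theorem}

The decay rates do not depend on $\lambda$. By contrast, Guerra \cite{Guerra} showed that $\alpha_0$ can be exponentially small in $\sqrt{\Lambda/\lambda}$.

The radial solutions for $a=\Lambda I$ in \cite[Lemma 2.1]{LZ} show that two of these rates are optimal. For $\beta=0$ the solution is $|x|^{\kappa_{d-2}}$. For $\beta>0$ it is a modified Bessel function, comparable near $0$ to a power of $|x|$ times the exponential in \eqref{decay2}. The smaller exponent $\kappa_d$ is not attained by these examples, but it is optimal too.

\begin{theorem}\label{T3}
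Let $V=A|x|^{-2}$ and $A,\Lambda,\epsilon>0$. There are $\lambda>0$ and a matrix $a(x,t)$ obeying \eqref{unif} with the following property. Every weak solution of \eqref{par} in $Q_1$ which is positive for $x\ne0$ satisfies
\[
\limsup_{(x,t)\to(0,0)}\frac{u(x,t)}{|x|^{\kappa_d+\epsilon}}=\infty .
\]
Such solutions exist.
\end{theorem}

So time dependence of the coefficients costs exactly two dimensions in the worst case. In Theorem \ref{T3}, $\lambda$ depends on $\epsilon$. For time-dependent coefficients with a fixed ratio $\Lambda/\lambda$, the best order lies in $[\kappa_d,\kappa_{d-2}]$, and we do not determine it. We also do not claim that the power of $|x|$ in \eqref{decay2} is optimal.

Several of the tools are borrowed. The splitting into scales above and below a critical radius follows Shen \cite{Shen1}, and Lemma \ref{thick} is a parabolic relative of the decay estimates in \cite{DM}. The model for Theorem \ref{T1} is Ancona's characterization of boundary H\"older decay by capacity density \cite{Ancona}; see \cite{Hara} for parabolic equations. Theorem \ref{T2} uses the exponential weights of Agmon and Davies \cite{Agmon,Davies}, with a particular choice of Lebesgue exponent. Theorem \ref{T3} uses Nash's logarithmic functional \cite{Nash}, with a divergence-free correction as in variational formulas for principal eigenvalues \cite{Holland}.

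Section 2 proves Theorem \ref{T1}. Section 3 contains a weighted energy inequality, from which Theorem \ref{T2} is derived in Section 4. Section 5 constructs the coefficients of Theorem \ref{T3}. The Appendix collects a chain rule, local boundedness, and the classical results that we use.

\section{General Potential Case}

Condition (D) and estimate \eqref{H} are invariant under translations and under the scaling $(x,t)\mapsto(Rx,R^2t)$, $V\mapsto R^2V(R\,\cdot)$. We use this without comment.

\subsection{Sufficiency of (D)}

We need one lemma for each alternative in (D).

\begin{lemma}\label{thick}
Suppose \eqref{D1} holds on $B(x,r)$, and let $u$ be a bounded weak solution of \eqref{par} in $Q_{4r}(z)$, $z=(x,t)$. Then
\[
\sup_{Q_r(z)}|u|\le\theta\sup_{Q_{4r}(z)}|u|,\qquad\theta=\theta(d,\lambda,\Lambda,\varepsilon)\in(0,1).
\]
\end{lemma}

\begin{proof}
Assume $z=(0,0)$, $r=1$ and $\sup_{Q_4}|u|=1$. By Lemma \ref{chain}, $w=1-u^2$ is a nonnegative supersolution of the equation without potential. For $0<\sigma\le1$ let $F(s)=-(1+\sigma-s^2)^{1/2}$. On $[-1,1]$ we have
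\[
F''\ge\tfrac12,\qquad sF'(s)\ge\tfrac12s^2,\qquad (F')^2\le|F|F''.
\]
Let $\zeta$ be a cut-off function equal to $1$ on $E=B_1\times(-8,-4)$ and supported in $E'=B_2\times(-9,-3)$. Use \eqref{chainid} with $\eta=\zeta^2$, together with
\[
|F'(u)\,a\nabla u\cdot\nabla\zeta^2|\le\tfrac12\zeta^2F''(u)\,a\nabla u\cdot\nabla u+2\Lambda|F(u)||\nabla\zeta|^2 .
\]
Letting $\sigma\to0$, we obtain
\[
\iint_E\big(|\nabla u|^2+Vu^2\big)\le C\iint_{E'}w^{1/2}.
\]
Now apply \eqref{D1} to $u(\cdot,t)$, and then the weak Harnack inequality \eqref{wh}. This gives
\[
|E|=\iint_E(u^2+w)\le C(1+\varepsilon^{-1})\iint_{E'}w^{1/2}\le C'(1+\varepsilon^{-1})\big(\inf_{Q_1}w\big)^{1/2}.
\]
Hence $w\ge c(d,\lambda,\Lambda,\varepsilon)>0$ in $Q_1$.
\end{proof}

Let $\omega(z,s)$ denote the $L^2$ mean oscillation of $u$:
\[
\omega(z,s)=\inf_{c\in\mathbb R}\Big(\fint_{Q_s(z)}|u-c|^2\Big)^{1/2}.
\]
In this subsection $\alpha_0$ and $C_0$ are the classical constants depending only on $d,\lambda,\Lambda$.

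\begin{lemma}\label{thin}
Let $u$ be a weak solution of \eqref{par} in $Q_{2r}(z)$ with $|u|\le M$. Suppose $m:=r^{2-d}\int_{B(x,r)}V<\infty$. Then for $0<s\le r$,
\[
\omega(z,s)\le CM\Big[(s/r)^{\alpha_0}+(r/s)^{(d+2)/2}m^{1/2}\Big].
\]
\end{lemma}

\begin{proof}
Assume $z=(0,0)$ and $r=1$. Let $u^\sigma$ be the time mollification from Section \ref{appchain}. Let $h$ solve the equation without potential in $Q_1$, with $h=u^\sigma$ on the parabolic boundary. By the maximum principle $|h|\le M$.

The function $v=u^\sigma-h$ is bounded and belongs to $L^2(-1,0;H_0^1(B_1))$. Since $V\in L^1(B_1)$, it is an admissible test function in \eqref{moll}. Subtracting the equation for $h$ gives
\[
\lambda\iint_{Q_1}|\nabla v|^2\le\iint_{Q_1}\big(a\nabla u^\sigma-(a\nabla u)^\sigma\big)\cdot\nabla v+2M^2m .
\]
As $\sigma\to0$, $a\nabla u^\sigma-(a\nabla u)^\sigma\to0$ in $L^2(Q_1)$. By Young's and Poincar\'e's inequalities, $\iint_{Q_1}v^2\le CM^2m+o(1)$. Also $\osc_{Q_s}h\le C_0Ms^{\alpha_0}$. Adding these two bounds and letting $\sigma\to0$ proves the lemma.
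\end{proof}

\begin{proof}[Proof that \textup{(I)} implies \textup{(II)}]
Let $u$ be a weak solution in $Q_1$, where $B_1\subset\Omega$. By \eqref{bdd} it suffices to bound a H\"older norm of $u$ in $Q_{1/2}$ when $|u|\le1$ in $Q_{3/4}$.

Fix $z_0=(x_0,t_0)\in Q_{1/2}$ and put $r_k=4^{-k-1}$. Let $\rho=r_j$, where $j\ge1$ is the first index for which \eqref{D1} fails on $B(x_0,r_j)$. If there is no such index, let $\rho=0$. Lemma \ref{thick} gives $\sup_{Q_{r_k}(z_0)}|u|\le\theta^k$ for $0\le k<j$. Hence, with $\alpha_1=\log(1/\theta)/\log4$,
\begin{equation}\label{above}
\sup_{Q_s(z_0)}|u|\le Cs^{\alpha_1}\qquad\text{for }\rho/2<s\le1/4 .
\end{equation}

If $\rho>0$, then \eqref{D2} holds on $B(x_0,\rho)$. For $0<s\le\rho/2$ put $q=2s/\rho\le1$ and $r=q^\tau\rho/2$, where $\tau\in(0,1)$. Then $s\le r\le\rho/2$. Lemma \ref{thin} with $M=C\rho^{\alpha_1}$ and $m\le Kq^{\tau\gamma}$ gives
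\[
\omega(z_0,s)\le C\rho^{\alpha_1}\Big[q^{(1-\tau)\alpha_0}+q^{(\tau\gamma-(1-\tau)(d+2))/2}\Big].
\]
Fix $\tau$ so close to $1$ that both exponents of $q$ are positive. Let $\alpha$ be the minimum of these exponents and $\alpha_1$. Together with \eqref{above}, we get $\omega(z_0,s)\le Cs^\alpha$ for all $z_0\in Q_{1/2}$ and $0<s\le1/4$. Campanato's criterion (Section \ref{classical}) now gives \eqref{H}.
\end{proof}

\subsection{Necessity of (D)}

Clearly (II) implies (III).

\begin{proof}[Proof that \textup{(III)} implies \textup{(I)}]
Let $C_1,\alpha$ be the constants in the H\"older estimate for \eqref{ell}. Take a ball in $\Omega$, normalized to be $B_1$, on which \eqref{D1} fails for a small $\varepsilon$ to be chosen. We show that \eqref{D2} holds on it. The constants below depend only on $d,\lambda,\Lambda,C_1,\alpha$.

There is $\phi\in H^1(B_1)$ with
\[
\fint_{B_1}\phi^2=1,\qquad\int_{B_1}\big(|\nabla\phi|^2+V\phi^2\big)\le C\varepsilon .
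\]
We may assume $\phi\ge0$. Poincar\'e's inequality then gives $\|\phi-1\|_{L^2}\le C\sqrt\varepsilon$. Replacing $\phi$ by $\min\{\phi,1\}$ preserves this bound and the energy bound.

Let $u$ minimize $\int_{B_1}(a\nabla u\cdot\nabla u+Vu^2)$ in $\phi+H_0^1(B_1)$. The minimizer exists by lower semicontinuity. It is a weak solution of \eqref{ell}, and truncation shows that $0\le u\le1$. Comparison with $\phi$, and Poincar\'e's inequality for $u-\phi$, give
\begin{equation}\label{small}
\int_{B_1}\big(|\nabla u|^2+Vu^2\big)\le C\varepsilon,\qquad\|u-1\|_{L^2(B_1)}\le C\sqrt\varepsilon .
\end{equation}

Apply the H\"older estimate in $B(y,1/4)$ for $y\in B_{3/4}$. It yields $r_*\in(0,1/8]$, independent of $\varepsilon$ and $y$, such that $\osc_{B(y,r_*)}u\le1/4$. By \eqref{small}, we can fix $\varepsilon$ so small that the mean of $1-u$ over each $B(y,r_*)$ is at most $1/4$. Then $u\ge1/2$ in $B_{3/4}$, and therefore $\int_{B_{3/4}}V\le C$. This proves \eqref{D2} for $1/4\le r\le1/2$.

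For $r<1/4$ put $k=C_1(2r)^\alpha$, so that $\osc_{B_{2r}}u\le k$. The function $v=u-\inf_{B_{2r}}u+k$ satisfies $k\le v\le2k$ in $B_{2r}$. Let $\zeta$ be a cut-off function supported in $B_{2r}$, equal to $1$ on $B_r$, with $|\nabla\zeta|\le2/r$. Since $V\in L^1(B_{3/4})$, we may test with $\zeta^2v$. The Cauchy--Schwarz inequality gives
\[
\frac k2\int_{B_r}V\le\int\zeta^2Vuv\le\Lambda\int v^2|\nabla\zeta|^2\le Ck^2r^{d-2}.
\]
Thus $\int_{B_r}V\le Cr^{d-2+\alpha}$, which is \eqref{D2} with $\gamma=\alpha$. This completes the proof of Theorem \ref{T1}.
\end{proof}

\subsection{Examples}\label{examples}

(a) Let $V=A\ell^{-2}$, where $\ell\ge0$ is $1$-Lipschitz. If $\ell(x)\le2R$, then $V\ge A/(9R^2)$ on $B(x,R)$, and \eqref{D1} holds. Otherwise $V\le A/R^2$ there, and \eqref{D2} holds with $\gamma=2$. So (D) holds whenever $V^{-1/2}$ is Lipschitz. In a bounded domain, examples are $A\dist(x,S)^{-2-\beta}$, $e^{1/|x|}$, and $|f|^{-s}$ with $f$ Lipschitz and $s\ge2$.

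(b) Suppose $\Omega$ is bounded and $\int_{B(x,r)}V\le Cr^{d-2+\gamma}$ for all balls in $\Omega$. Then \eqref{D2} always holds. This includes $V\in L^p$, $p>d/2$.

(c) Suppose $(\fint_BV^q)^{1/q}\le C\fint_BV<\infty$ for all balls $B$, with $q>d/2$. If $R^2\fint_{B(x,R)}V\le1$, H\"older's inequality gives \eqref{D2} with $\gamma=2-d/q$. Otherwise $V\ge R^{-2}/2$ on a fixed fraction of the ball, and Poincar\'e's inequality gives \eqref{D1}.

(d) Condition (D) is preserved by finite sums. Indeed, either one summand satisfies \eqref{D1} on a given ball, or all summands satisfy \eqref{D2}. It is also preserved under multiplication by a measurable function lying between two positive constants.

(e) For $V=|x|^{-2}/\log(e/|x|)$ in $B_1$, the quantity $r^{2-d}\int_{B_r}V$ is comparable to $1/\log(e/r)$. Taking $\phi=1$ shows that \eqref{D1} fails on $B_R$ for small $R$, and \eqref{D2} fails on every $B_R$. So this potential violates (D), although it is smaller than $|x|^{-2}$.

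\section{A Weighted Energy Inequality}

All the decay estimates come from the following lemma. The condition on the weight involves $\Lambda$ but not $\lambda$.

\begin{lemma}\label{weight}
Let $u$ be a weak solution of \eqref{par} in $Q_{3/4}$ with $|u|\le1$, and let $p\ge2$. Let $\Psi=\Psi(x)\ge0$ be a Lipschitz function vanishing outside $B_{2/3}$, such that
\[
W:=V-\frac{\Lambda}{4(p-1)}|\nabla\Psi|^2-5\Psi\ge0\quad\text{a.e. in }B_{2/3}.
\]
Then
\[
\int_{-1/3}^0\int_{B_{2/3}}We^\Psi|u|^p\,dx\,dt\le C(d,\lambda,\Lambda,p).
\]
\end{lemma}

\begin{proof}
Let $\vartheta(t)$ equal $0$ for $t\le-4/9$, equal $1$ for $t\ge-1/3$, and be linear in between. Then $0\le\vartheta'\le9$. Let $\chi(t)\in[0,1]$ be Lipschitz, nonincreasing and zero near $t=0$. Put
\[
\mathcal E=(p-1)|u|^{p-2}a\nabla u\cdot\nabla u+V|u|^p .
\]
We use \eqref{chainid} with $F(s)=|s|^p/p$ and $\eta=\chi(e^{\vartheta\Psi}-1)$. Since $\chi'\le0$,
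\[
F(u)\partial_t\eta\le5\chi e^{\vartheta\Psi}\Psi|u|^p .
\]
By the Cauchy--Schwarz inequality for the matrix $a$,
\[
|F'(u)\,a\nabla u\cdot\nabla\eta|\le\chi e^{\vartheta\Psi}\Big[(p-1)|u|^{p-2}a\nabla u\cdot\nabla u+\frac{\Lambda|\nabla\Psi|^2}{4(p-1)}|u|^p\Big].
\]
Identity \eqref{chainid} says that $\iint\eta\,\mathcal E=\iint\big(F(u)\partial_t\eta-F'(u)a\nabla u\cdot\nabla\eta\big)$. After inserting the two bounds, the weighted gradient terms cancel, and
\[
\iint_{Q_{2/3}}\chi e^{\vartheta\Psi}W|u|^p\le\iint_{Q_{2/3}}\mathcal E .
\]
The right side is bounded by \eqref{cacc}, because $|u|\le1$ and $p\geq2$. Now let $\chi$ increase to $1$.
\end{proof}

\section{Critical and Supercritical Cases}

We now prove Theorem \ref{T2}. By Theorem \ref{T1} and example (a), $u$ is continuous. By \eqref{bdd}, we may divide $u$ by a constant and assume $|u|\le1$ in $Q_{3/4}$. Fix $z_0=(x_0,t_0)\in Q_{1/2}$.

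\subsection{Decay in Case (I)}

Let $n=d-2$ if $a$ is independent of $t$, and $n=d$ otherwise. Thus $\kappa=\kappa_n$. Choose
\[
p=2+\frac n\kappa,\qquad s=2(\kappa+n).
\]
By \eqref{kappa},
\begin{equation}\label{ps}
\frac{\Lambda s^2}{4(p-1)}=A,\qquad s-n=p\kappa .
\end{equation}
Put $\varrho_1=\min\{1/6,A/(10s)\}$. If $\ell(x_0)\ge\varrho_1/2$, then \eqref{decay1} holds at $z_0$ because $u$ is bounded. Otherwise take any $\ell_0$ with $\ell(x_0)<\ell_0<\varrho_1/2$, and set $\varrho(x)=|x-x_0|+\ell_0$. Then $V\ge A\varrho^{-2}$. Define
\[
\Psi(x)=s\int_{\max\{\varrho(x),2\ell_0\}}^{\varrho_1}\Big(\frac1\tau-1\Big)\,d\tau\quad\text{if }\varrho(x)<\varrho_1,
\]
and $\Psi=0$ elsewhere. Where $\varrho<\varrho_1$ we have
\[
\frac{\Lambda|\nabla\Psi|^2}{4(p-1)}\le A\Big(\frac1\varrho-1\Big)^2\le\frac A{\varrho^2}-\frac A\varrho,\qquad5\Psi\le\frac{5s\varrho_1}\varrho\le\frac A{2\varrho}.
\]
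Hence $W\ge0$. In $B(x_0,\ell_0)$ the weight is constant, $W\ge A/(8\ell_0^2)$, and $e^\Psi\ge c\,\ell_0^{-s}$. Lemma \ref{weight} gives
\begin{equation}\label{Lp}
\int_{-1/3}^0\int_{B(x_0,\ell_0)}|u|^p\,dx\,dt\le C\ell_0^{s+2}.
\end{equation}
This holds for every weak solution in $Q_{3/4}$ that is bounded by $1$.

\emph{Time-dependent coefficients.} By \eqref{bdd}, \eqref{Lp} and \eqref{ps},
\[
|u(z_0)|^p\le C\fint_{Q_{\ell_0}(z_0)}|u|^p\le C\ell_0^{s-d}=C\ell_0^{p\kappa}.
\]
Letting $\ell_0\downarrow\ell(x_0)$ proves \eqref{decay1}.

\emph{Time-independent coefficients.} For small $\sigma$, both $u^\sigma$ and $\partial_tu^\sigma$ are weak solutions in $Q_{15/16}$. Let $\zeta$ vanish near the parabolic boundary of $Q_{15/16}$ and equal $1$ in $Q_{7/8}$. Testing \eqref{moll} with $\zeta^2\partial_tu^\sigma$ gives
\begin{multline*}
\iint\zeta^2|\partial_tu^\sigma|^2+\frac12\iint\zeta^2\,\partial_t\big(a\nabla u^\sigma\cdot\nabla u^\sigma+V|u^\sigma|^2\big)\\
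=-2\iint\zeta\,\partial_tu^\sigma\,a\nabla u^\sigma\cdot\nabla\zeta .
\end{multline*}
Integrate the second term by parts in $t$; the boundary term at $t=0$ is nonnegative. With \eqref{cacc} we obtain $\|\partial_tu^\sigma\|_{L^2(Q_{7/8})}\le C$. By \eqref{bdd}, $|u^\sigma|+|\partial_tu^\sigma|\le C$ in $Q_{3/4}$, uniformly in $\sigma$.

So \eqref{Lp} holds for both $u^\sigma$ and $\partial_tu^\sigma$. The Sobolev inequality on the interval $(-1/3,0)$ then yields, after $\sigma\to0$,
\[
\sup_{-1/3<t<0}\int_{B(x_0,\ell_0)}|u(x,t)|^p\,dx\le C\ell_0^{s+2}.
\]
Therefore
\[
|u(z_0)|^p\le C\fint_{Q_{\ell_0}(z_0)}|u|^p\le C\ell_0^{s-(d-2)}=C\ell_0^{p\kappa},
\]
and \eqref{decay1} follows as before.

\subsection{Decay in Case (II)}

Put $b=1+\beta/2$ and $\Phi(r)=\frac2\beta\sqrt{A/\Lambda}\,r^{-\beta/2}$. Then $V=A|x|^{-2b}$ and $\Phi'(r)=-\sqrt{A/\Lambda}\,r^{-b}$. Choose $\varrho_1\in(0,1/2]$ with $20\beta^{-1}\sqrt{A/\Lambda}\,\varrho_1\le A/2$. It suffices to consider $0<r:=|x_0|<\varrho_1/2$. Let $r_0=r+r^b\le2r$, and define
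\[
\Psi(x)=2\sqrt{A/\Lambda}\int_{\max\{|x|,r_0\}}^{\varrho_1}(\tau^{-b}-1)\,d\tau\quad\text{if }|x|<\varrho_1,
\]
and $\Psi=0$ elsewhere. We take $p=2$. For $|x|<\varrho_1$,
\[
\frac\Lambda4|\nabla\Psi|^2\le A|x|^{-2b}-A|x|^{-b},\qquad5\Psi\le10\,\Phi(|x|)\le\frac A2|x|^{-b}.
\]
Hence $W\ge0$. In $B_{r_0}$ we have $W\ge cr^{-2b}$ and
\[
\Psi\ge2\Phi(r_0)-C\ge2\Phi(r)-C'.
\]
Since $B(x_0,r^b)\subset B_{r_0}$, Lemma \ref{weight} and \eqref{bdd} give
\[
|u(z_0)|^2\le C\fint_{Q_{r^b}(z_0)}u^2\le Cr^{-b(d+2)}\,r^{2b}e^{-2\Phi(r)}.
\]
This is \eqref{decay2}.

\subsection{H\"older continuity}

We first record that a bounded potential does not lower the exponent $\alpha_0$.

\begin{lemma}\label{bounded}
Let $u$ be a weak solution in $Q_\rho(z)\subset Q_1$ with $|u|\le M$, and suppose $V\le L\rho^{-2}$ on $B(x,\rho)$. Then for $0<r\le\rho$,
\[
\osc_{Q_r(z)}u\le CM(r/\rho)^{\alpha_0},\qquad C=C(d,\lambda,\Lambda,L,C_0).
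\]
\end{lemma}

\begin{proof}
Assume $z=(0,0)$ and $\rho=M=1$. Let $h_k$ solve the equation without potential in $Q_{2^{-k}}$, with the same parabolic boundary values as $u$. In the elliptic case, solve the Dirichlet problem in $B_{2^{-k}}$ instead. The $L^\infty$ estimate for bounded right-hand sides gives $|u-h_k|\le C4^{-k}$.

For $2^{-j-1}<r\le2^{-j}$ write
\[
u=h_0+\sum_{k=1}^j(h_k-h_{k-1})+(u-h_j).
\]
Applying \eqref{alpha0} to $h_0$ and to each difference, we get
\[
\osc_{Q_r}u\le C\sum_{k=0}^j(2^kr)^{\alpha_0}4^{-k}+C4^{-j}\le Cr^{\alpha_0}.\qedhere
\]
\end{proof}

Now let $z_0\in Q_{1/4}$. In Case (I) put $\rho=\min\{\ell(x_0)/2,1/8\}$. In Case (II) put $\rho=|x_0|^b/2$ and $\alpha=\alpha_0$.

In both cases $V\le C\rho^{-2}$ on $B(x_0,\rho)$ if $\rho>0$. Moreover, for $r>0$ with $\rho\le r\le1/8$,
\[
\sup_{Q_r(z_0)}|u|\le Cr^\alpha .
\]
In Case (I) this follows from \eqref{decay1} and the boundedness of $u$. In Case (II) it follows from the bound $|u|\le C|x|^b$, which is implied by \eqref{decay2}. For $r<\rho$, Lemma \ref{bounded} gives
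\[
\osc_{Q_r(z_0)}u\le C\rho^\alpha(r/\rho)^{\alpha_0}\le Cr^\alpha .
\]
So $\osc_{Q_r(z_0)}u\le Cr^\alpha$ for all $z_0\in Q_{1/4}$ and $r\le1/8$. This completes the proof of Theorem \ref{T2}.\qed

\section{Time-Dependent Coefficients Case}

In this section we prove Theorem \ref{T3}. The coefficients will conduct heat along a thin bundle of curves that moves self-similarly toward the origin.

Only a neighborhood of $(0,0)$ matters. After rescaling time and replacing $A$ by $A/\Lambda$, we may therefore assume $\Lambda=1$. Put
\[
\kappa=\kappa_d,\qquad\nu=2\kappa+d,\qquad R(t)=\sqrt{-2\nu t}\quad(t<0).
\]
Then
\begin{equation}\label{nu}
\frac{R'}R=-\frac\nu{R^2},\qquad\frac{(\nu-d)^2}4+A=\kappa^2+\kappa(\kappa+d)=\kappa\nu .
\end{equation}

\subsection{A density and a vector field}

Write $X=(X_1,Y)\in\mathbb R\times\mathbb R^k$ with $k=d-1$, and let $\tau=\log|Y|$. Let $0<\delta\le1/4$ and $T\ge1$. Choose nonnegative, nonzero functions $\phi\in C_0^\infty((1-\delta,1+\delta))$ and $\chi_0\in C_0^\infty((-2,-1))$. Set $\chi(\tau)=c_T\chi_0(\tau/T)$ and
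\[
\rho(X)=|Y|^{-k}\phi(X_1)^2\chi(\tau)^2,
\]
where $c_T$ is chosen so that $\int\rho=1$. Then $\sqrt\rho$ is smooth, and its support is a compact subset of $\{1-\delta\le|X|\le2,\ Y\neq0\}$.

Let $\|\cdot\|$ be the norm of $L^2(\rho\,dX)$. On $\{\rho>0\}$ define
\[
f=\frac{2\phi'}\phi(X_1),\qquad g=\frac{2\chi'}\chi(\tau),\qquad
\xi=\nabla\log\rho=\Big(f,\ (g-k)\frac Y{|Y|^2}\Big),
\]
\[
Z=\frac\nu k\Big(X_1(k-g),\ (d+X_1f)\,Y\Big),\qquad N=\max\{|Z|,\nu\}.
\]
We set $\rho Z=0$ where $\rho=0$. Note that $\|\xi\|^2=4\int|\nabla\sqrt\rho|^2<\infty$.

\begin{lemma}\label{field}
\textup{(i)} The field $\rho Z-\nu\rho X$ is smooth, compactly supported and divergence-free.

\textup{(ii)} For fixed $\delta$ and $\phi$,
\[
\limsup_{T\to\infty}\Big\|N+\frac{Z\cdot\xi}N-(\nu-d)\Big\|\le(\nu+d)\delta .
\]
\end{lemma}

\begin{proof}
(i) With $\Theta(X_1)=\frac\nu kX_1\phi(X_1)^2$ we have
\[
\rho Z-\nu\rho X=|Y|^{-k}\Big(-\Theta\,(\chi^2)',\ \Theta'\chi^2\,Y\Big).
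\]
For any function $H$, $\dv_Y\big(|Y|^{-k}H(\tau)Y\big)=|Y|^{-k}H'(\tau)$. So the two contributions to the divergence cancel.

(ii) The terms containing $f$ cancel in $Z\cdot\xi$:
\begin{equation}\label{Zxi}
Z\cdot\xi=\frac\nu k(k-g)\big(X_1f-d-X_1f\big)=-\nu d\Big(1-\frac gk\Big).
\end{equation}
In polar coordinates $|Y|^{-k}dY$ is the product of $d\tau$ and the surface measure. Hence, under the probability measure $\rho\,dX$, the variables $X_1$ and $\tau$ have densities proportional to $\phi^2$ and $\chi^2$. It follows that $\|f\|$ is finite and independent of $T$, and that $\|g\|=C/T$.

On the support of $\rho$ we have $|Y|\le e^{-T}$ and $|X_1-1|\le\delta$. Therefore
\[
\|N-\nu\|\le\|Z-\nu e_1\|\le\nu\delta+o(1)\qquad\text{as }T\to\infty .
\]
By \eqref{Zxi} and $N\ge\nu$,
\[
\Big|\frac{Z\cdot\xi}N+d\Big|\le\frac dk|g|+\frac d\nu|N-\nu| .
\]
These bounds prove (ii).
\end{proof}

For $0<\lambda<1$ put
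\[
\mu=\frac1{4(1-\lambda)}\Big\|N+(1-\lambda)\frac{Z\cdot\xi}N\Big\|^2+\frac\lambda4\|\xi\|^2+\frac A{(1-\delta)^2}.
\]
Choose first $\delta$ small, then $T$ large, and finally $\lambda$ small. By Lemma \ref{field}(ii) and \eqref{nu}, we can arrange that
\begin{equation}\label{mu}
\mu<\nu(\kappa+\epsilon).
\end{equation}
Define
\[
\mathbf a(X)=(1-\lambda)\frac{Z\otimes Z}{N^2}+\lambda I\quad\text{if }\rho(X)>0,\qquad\mathbf a(X)=I\quad\text{otherwise},
\]
and let $a(x,t)=\mathbf a(x/R(t))$. This matrix is symmetric, and $\lambda I\le a\le I$ because $|Z|\le N$.

\subsection{A lower bound for positive solutions}

Let $u$ be a weak solution in $Q_1$ which is positive for $x\ne0$. Since $u$ is continuous, it lies between positive constants on compact subsets of $Q_1\cap\{x\ne0\}$. For $t<0$ so close to $0$ that $R(t)<1/2$, put
\[
U(X,t)=\log u(R(t)X,t),\qquad G(t)=\int\rho(X)\,U(X,t)\,dX .
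\]

Apply \eqref{chainid} with $\eta=\zeta(t)R^{-d}\rho(x/R)$, where $\zeta$ is a test function in time. Take $F$ equal to $\log$ on the range of $u$ over the support of $\eta$, and extend it so that Lemma \ref{chain} applies. Since
\[
\partial_t\big(R^{-d}\rho(x/R)\big)=\nu R^{-d-2}\dv_X(\rho X),
\]
we find that $G$ is locally absolutely continuous and that
\[
R^2G'=\int\rho\Big[\mathbf a\nabla U\cdot\nabla U-\mathbf a\nabla U\cdot\xi-\nu X\cdot\nabla U-\frac A{|X|^2}\Big]dX .
\]
By Lemma \ref{field}(i), we may replace $\nu X$ by $Z$ in this integral. With $w=Z\cdot\nabla U/N$, the first three terms in the bracket then equal
\[
(1-\lambda)w^2-\Big(N+(1-\lambda)\frac{Z\cdot\xi}N\Big)w+\lambda\big(|\nabla U|^2-\xi\cdot\nabla U\big).
\]
Completing both squares, and using $|X|\ge1-\delta$, gives $R^2G'\ge-\mu$.

By \eqref{nu}, the function $G-\frac\mu\nu\log R$ is therefore nondecreasing. Hence $G(t)\ge\frac\mu\nu\log R(t)-C$ as $t\uparrow0$. Since $\rho$ is a probability density, for each such $t$ there is a point $x_t$ with
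\[
0<|x_t|\le2R(t),\qquad u(x_t,t)\ge cR(t)^{\mu/\nu}.
\]
By \eqref{mu}, $u(x_t,t)/|x_t|^{\kappa+\epsilon}\to\infty$ as $t\uparrow0$. Positive solutions are constructed in Section \ref{point}. This completes the proof of Theorem \ref{T3}.\qed

\section{Appendix}

\subsection{Chain Rule and Local Boundedness}\label{appchain}

Let $u^\sigma$ be the convolution of $u$ in $t$ with a smooth probability kernel supported in $(0,\sigma)$, so that only earlier times are used. Since $V$ does not depend on $t$, \eqref{weak} implies
\begin{equation}\label{moll}
\int_D\big(\partial_tu^\sigma\,\varphi+(a\nabla u)^\sigma\cdot\nabla\varphi+Vu^\sigma\varphi\big)\,dx=0
\end{equation}
at each time at which $u^\sigma$ is defined. Here $\varphi\in H^1(D)$ has compact support and $\int V\varphi^2<\infty$. As $\sigma\to0$ we have $u^\sigma\to u$ in $L^2_tH^1_x$ and in $L^2(V\,dx\,dt)$, away from the initial time.

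\begin{lemma}\label{chain}
Let $u$ be a weak solution of \eqref{par} in $Q$. Let $F\in C^2(\mathbb R)$ have $F''$ bounded and $F'(0)=0$. Then for every Lipschitz $\eta$ with compact support in $Q$,
\begin{equation}\label{chainid}
\iint\Big(-F(u)\partial_t\eta+F'(u)\,a\nabla u\cdot\nabla\eta+\eta F''(u)\,a\nabla u\cdot\nabla u+\eta VuF'(u)\Big)=0 .
\end{equation}
In particular, if $F$ is convex, then $F(u)$ is a subsolution of the equation without potential.
\end{lemma}

\begin{proof}
Since $|F'(s)|\le C|s|$, we may take $\varphi=\eta F'(u^\sigma)$ in \eqref{moll}. Integrate in $t$, move the time derivative onto $\eta$, and let $\sigma\to0$. If $F$ is convex and $\eta\ge0$, the last two terms in \eqref{chainid} are nonnegative.
\end{proof}

For bounded $u$, the function $F$ need only be given on an interval containing $0$ and the range of $u$. Taking $F(s)=s^2/2$ gives local boundedness in $L^\infty_tL^2_x$, and Caccioppoli's inequality
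\begin{equation}\label{cacc}
\iint_{Q_r(z)}\big(|\nabla u|^2+Vu^2\big)\le\frac C{(R-r)^2}\iint_{Q_R(z)}u^2,\qquad r<R .
\end{equation}
Taking $F(s)=(s^2+\sigma)^{1/2}$ and letting $\sigma\to0$ shows that $|u|$ is a subsolution of the equation without potential. Moser's estimate \cite{Moser} therefore gives, for $p\ge2$ and $r<R$,
\begin{equation}\label{bdd}
\sup_{Q_r(z)}|u|\le C(d,\lambda,\Lambda,r/R)\Big(\fint_{Q_R(z)}|u|^p\Big)^{1/p}.
\end{equation}
The constants in \eqref{cacc} and \eqref{bdd} do not depend on $V$.

\subsection{Classical Results}\label{classical}

Besides \eqref{alpha0} and \eqref{bdd}, we use the weak Harnack inequality \cite{Moser,Trudinger}. If $w\ge0$ is a weak supersolution of the equation without potential in $Q_4$, then
\begin{equation}\label{wh}
\iint_{B_2\times(-9,-3)}w^{1/2}\le C(d,\lambda,\Lambda)\big(\inf_{Q_1}w\big)^{1/2}.
\end{equation}

We also use Campanato's criterion. Suppose $|u|\le1$ in $Q_{3/4}$ and $\omega(z,s)\le Ms^\alpha$ for all $z\in Q_{1/2}$ and $s\le1/4$. Then $\|u\|_{C^{\alpha;\alpha/2}(Q_{1/2})}\le C(1+M)$. Indeed, the means of $u$ over $Q_s(z)$ converge at the rate $Ms^\alpha$ as $s\to0$, and the limit equals $u$ almost everywhere. If $z_1,z_2$ have parabolic distance $s$ and $t_2\le t_1$, then $Q_s(z_2)\subset Q_{2s}(z_1)$, so the two limits differ by at most $CMs^\alpha$ for $s\le1/8$.

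\subsection{Point Singularities and Existence}\label{point}

Let $V=A|x|^{-2-\beta}$ with $\beta\ge0$. Suppose $u\in L^2(I;H^1(B_1))$ solves \eqref{par} in the sense of distributions in $(B_1\setminus\{0\})\times I$. The solutions in \cite{LZ} have this property. We check that $u$ is a weak solution in our sense away from the initial time.

Put $\zeta_j(x)=\min\{1,(j|x|-1)_+\}$. By Hardy's inequality, $\|v\nabla\zeta_j\|_{L^2}\to0$ for every $v\in L^2(I;H^1(B_1))$. Away from the origin $V$ is bounded, so Lemma \ref{chain} applies there. Taking $F(s)=s^2/2$ and $\eta=\zeta^2\zeta_j^2$, with a fixed cut-off $\zeta$, bounds $\iint\zeta^2\zeta_j^2Vu^2$ uniformly in $j$. Hence $Vu^2$ is integrable away from the initial time. Testing with $\zeta_j\varphi$ and letting $j\to\infty$ gives \eqref{weak}.

Finally, let $\beta=0$. By Hardy's inequality, the form $\int(a\nabla v\cdot\nabla\varphi+Vv\varphi)$ is bounded and coercive on $H_0^1(B_1)$, and $V\in H^{-1}(B_1)$. So the Galerkin method gives a weak solution $u$ in $Q_1$ with initial and lateral values $1$. Testing with its negative part shows that $u\ge0$. If $u$ vanished at a point with $x\ne0$, the Harnack inequality for locally bounded potentials \cite{Trudinger} would force it to vanish in $B_1\setminus\{0\}$ at all earlier times. This contradicts the initial value. Hence $u>0$ for $x\ne0$.

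\end{document}
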